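\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}^+}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ld}{\underline{\mathsf{d}}}
\newcommand{\ud}{\overline{\mathsf{d}}}
\newcommand{\R}{\mathsf{R}}

\title[The optimal density increment]{The optimal density increment from a set with few elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzsa proved that adding a set $B\subseteq\N$ with $(\log x)^{1+c}$ elements up to $x$ can increase every lower density in $(0,1)$, and that $(\log x)^{1+o(1)}$ elements do not suffice. We determine the best possible increase. If $1/k<c<1/(k-1)$, the strongest inequality $\ld(A+B)\ge\phi(\ld(A))$ that such a set can satisfy for all $A$ has $\phi=\Psi_k$, the vertex-isoperimetric profile of the $k$-dimensional Hamming space. So the answer is a step function of $c$. It is attained by random sets and by explicit ones. We also show that Pl\"unnecke's inequality $\ld(A+B)\ge\ld(A)^{1-1/k}$ can hold for a set with at most $f(x)$ elements up to $x$ if and only if $f(x)/(\log x)^{1+1/k}\to\infty$. Finally, we find all pairs $(\dd(A),\dd(A+B))$ of positive densities for random $B$, and we prove that for every lacunary $B$ and every $\alpha\in(0,1]$ there is $A$ with $\dd(A)=\dd(A+B)=\alpha$.
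\end{abstract}
\maketitle

\section{Introduction and Main results}

For a set $S$ of positive integers, put $S(x):=|S\cap[1,x]|$ and
$$
\ld(S):=\liminf_{x\to\infty}\frac{S(x)}{x},\qquad \ud(S):=\limsup_{x\to\infty}\frac{S(x)}{x}.
$$
When the two agree, their common value is the asymptotic density $\dd(S)$. Throughout, $\log$ is to base $2$, and $k\ge1$ is an integer. The effect of adding a nonempty set $B\subseteq\N$ is measured by its \emph{impact function}
$$
\phi_B(\alpha):=\inf\{\ld(A+B): A\subseteq\N,\ \ld(A)\ge\alpha\},\qquad \alpha\in(0,1].
$$
We call $B$ an \emph{essential component} if $\ld(A+B)>\ld(A)$ whenever $0<\ld(A)<1$.

Erd\H{o}s \cite{Erdos} showed that additive bases are essential components, and Pl\"unnecke's inequality \cite{Plunnecke} gives $\phi_B(\alpha)\ge\alpha^{1-1/k}$ for a basis of order $k$. (Both used Schnirelmann density; see \cite{Jin} for $\ld$.) Much thinner essential components were found by Linnik \cite{Linnik} and Wirsing \cite{Wirsing}, and Ruzsa \cite{Ruzsa} determined how thin they can be.

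\begin{thm}[Ruzsa]\label{thm:ruzsa}
For each $c>0$ there is an essential component with $B(x)=O((\log x)^{1+c})$. If $\liminf_x \log B(x)/\log\log x\le1$, then $B$ is not an essential component.
\end{thm}

Faisant, Grekos, Pandey, and Somu \cite{FGPS} asked which asymptotic densities $A+B$ can have when $B$ is given. Leonetti \cite{Leonetti} obtained all values in $[0,1]$ for several classes of sparse sets. In particular, by \cite[Theorem 1.9]{Leonetti}, one can achieve $\dd(A)=\dd(A+B)=\alpha$ if $\limsup_x B(x)\ln\ln x/\ln x<1$.

These results concern whether a thin set must increase densities. Here we ask by how much it can do so: given a bound on $B(x)$, what is the largest possible $\phi_B$? The answer comes from an isoperimetric problem.

\begin{defi}
For a subset $S$ of a product of $k$ sets, let $\Gamma(S)$ consist of the points which differ from some point of $S$ in at most one coordinate. Put
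$$
\Psi_k(\alpha):=\min\{P(\Gamma(S)): P(S)\ge\alpha\},
$$
where $S$ ranges over the subsets of $\{0,1\}^k$ and $P$ over the product probability measures on $\{0,1\}^k$.
\end{defi}

For $\alpha\in(0,1]$ we have $\Psi_1(\alpha)=1$, $\Psi_2(\alpha)=2\sqrt\alpha-\alpha$, and
\begin{equation}\label{eq:psi}
\alpha^{1-1/k}\le\Psi_k(\alpha)\le\min\{k\alpha^{1-1/k},\ \alpha+2/\sqrt k\}.
\end{equation}
The lower bound is the Loomis--Whitney inequality \cite{LW}. The upper bounds come from a single point and from a Hamming ball for the uniform measure. By a theorem of Harper \cite{Harper}, which our proofs do not use,
$$
\Psi_k(\alpha)=\min\{P(Z_p\le r+1): P(Z_p\le r)=\alpha,\ 0\le r<k,\ 0\le p\le 1\},
$$
where $r$ is an integer and $Z_p$ is binomial with parameters $k$ and $p$.

Our main result is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $f$ be a positive function with $f(x)/(\log x)^{1+1/k}\to\infty$. Then there is a set $B$ with $B(x)\le f(x)$ for all large $x$ such that $\phi_B(\alpha)\ge\Psi_k(\alpha)$ for all $\alpha\in(0,1]$.
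\item[(ii)] Let $B$ be nonempty, with $\liminf_x B(x)/(\log x)^{1+1/k}=0$. Then for each $\alpha\in(0,1]$ there is a set $A$ with $\dd(A)=\alpha$ and $\ld(A+B)\le\Psi_{k+1}(\alpha)$.
\end{enumerate}
\end{thm}

Part (i) for $k$ and part (ii) for $k-1$ match exactly (with $1/0:=\infty$):

\begin{cor}\label{cor:steps}
Let $1/k<c<1/(k-1)$. Every nonempty set with $B(x)\le(\log x)^{1+c}$ for large $x$ has $\phi_B\le\Psi_k$, and one such set has $\phi_B=\Psi_k$.
\end{cor}

By \eqref{eq:psi}, $\Psi_{k+1}(\alpha)<\Psi_k(\alpha)$ for small $\alpha$. So the optimal impact function jumps at each of the exponents $2,\frac32,\frac43,\ldots$ and is constant between them. The threshold in Theorem \ref{thm:ruzsa} is the limit of these exponents.

\begin{example}
A set with $(\log x)^{1.51}$ elements up to $x$ can raise every lower density $\frac14$ to at least $\frac34$. No set with $(\log x)^{1.99}$ elements guarantees more. With $(\log x)^{2.01}$ elements, one can have $\dd(A+B)=1$ whenever $\ld(A)>0$.
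\end{example}

Each jump can be located up to the order of magnitude.

\begin{thm}\label{thm:plunnecke}
If $B$ is nonempty and $\liminf_x B(x)/(\log x)^{1+1/k}<\infty$, then $\liminf_{\alpha\to0}\phi_B(\alpha)/\alpha^{1-1/k}=0$. Consequently, for a positive function $f$, the following are equivalent:
\begin{enumerate}
\item[(a)] some set with $B(x)\le f(x)$ for large $x$ satisfies Pl\"unnecke's inequality $\phi_B(\alpha)\ge\alpha^{1-1/k}$ for all $\alpha\in(0,1]$;
\item[(b)] $f(x)/(\log x)^{1+1/k}\to\infty$.
\end{enumerate}
\end{thm}

Ruzsa's essential components are random, and so are the sets in Theorem \ref{thm:main}(i). Randomness can be removed at little cost.

\begin{thm}\label{thm:explicit}
There is an explicit set $B$ with $B(x)\ll_k(\log x)^{1+1/k}(\log\log x)^8$ and $\phi_B\ge\Psi_k$. Its elements up to $x$ can be listed deterministically in time polynomial in $\log x$.
\end{thm}

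We next return to the setting of \cite{FGPS,Leonetti}, where the sumset has to be controlled at all scales.

\begin{thm}\label{thm:natural}
Let $B$ be nonempty and $\alpha\in(0,1]$.
\begin{enumerate}
\item[(i)] If $B(2x)-B(x)\le(\log x)^c$ for some $c\in(0,1/k)$ and all large $x$, then there is $A$ with $\dd(A)=\alpha$ and $\ud(A+B)\le\Psi_{k+1}(\alpha)$.
\item[(ii)] If $B(2x)-B(x)\le(\log x)^{o(1)}$, then there is $A$ with $\dd(A)=\dd(A+B)=\alpha$.
\end{enumerate}
\end{thm}

Part (ii) applies to all finite unions of lacunary sets. For these, Ruzsa's method keeps the lower density fixed, and \cite[Theorem 1.4]{Leonetti} prescribes $\dd(A+B)$ with $\dd(A)=0$.

For random sets we can describe all pairs of positive densities.

\begin{cor}\label{cor:random}
Let $k\ge2$ and $1/k<c<1/(k-1)$. Form $B$ by drawing $\lceil m^c\rceil$ integers uniformly from $[2^m,2^{m+1})$ for each $m\ge1$, all draws being independent. Almost surely, for all $\alpha,\beta\in(0,1]$, there is a set $A$ with $\dd(A)=\alpha$ and $\dd(A+B)=\beta$ if and only if $\beta\ge\Psi_k(\alpha)$.
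\end{cor}

Here is why Hamming spaces appear. Suppose that $B$ has $\rho$ elements in each dyadic interval near $N$. The elements in $(2^{-a}N,N]$ carry about $\rho a$ bits of information, so they can control frequencies up to about $2^{\rho a}/N$. Iterating, the frequencies between $1/N$ and $1$ fall into $k$ bands, where $k$ is minimal with $\rho^k\gg\log N$. One can choose a frequency in each band so that every element of $B$ moves only one of them.

Choosing frequencies at separated scales by Dirichlet's principle, and bounding the exponential sums of a random set, are ideas from Ruzsa's proof of Theorem \ref{thm:ruzsa}. Theorem \ref{thm:explicit} uses the small exponential sums of Ajtai, Iwaniec, Koml\'os, Pintz, and Szemer\'edi \cite{AIKPS}. The main new ingredient is Proposition \ref{prop:layered}. It turns the pair $(A,A+B)$ into a set and its neighborhood in a Hamming space without any loss, by an analogue for the integers of the compressions used in discrete isoperimetry.

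We do not determine the optimal impact function when $B(x)\asymp(\log x)^{1+1/k}$. Nor do our results decide Erd\H{o}s's question whether $\{2^m3^n\}$ is an essential component.

In the proofs, $\T:=\mathbb{R}/\mathbb{Z}$, $e(t):=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer.

\section{Proof of Theorem \ref{thm:main}(i)}

We begin with two isoperimetric lemmas.

\begin{lem}\label{lem:psi}
In every product of $k$ finite probability spaces, $P(\Gamma(S))\ge\Psi_k(P(S))$. Moreover, $\Psi_k$ is nondecreasing and continuous on $(0,1]$.
\end{lem}

\begin{proof}
Both $P(S)$ and $P(\Gamma(S))$ are linear in the probability vector of the first factor. The vectors giving the current value of $P(S)$ form a polytope, so $P(\Gamma(S))$ is minimized there at a vertex. A vertex has at most two nonzero entries. Pass to it and delete all but two symbols; this can only shrink the neighborhood. Doing the same in each factor proves the inequality.

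Monotonicity is clear, and left continuity follows by compactness. For right continuity, assume $k\ge2$ and take an optimal pair $(S,P)$ for $\alpha<1$. Give each coordinate a second independent bit, equal to $1$ with probability $s$, and add to $S$ the event that all second bits equal $1$. This yields $\Psi_k(\alpha+(1-\alpha)s^k)\le\Psi_k(\alpha)+ks^{k-1}$.
\end{proof}

In the next lemma, the index $j$ will stand for a position in $[1,N]$. Adding $B$ moves only to the right, and the lower density of $A$ compensates for this.

\begin{lem}\label{lem:ordered}
Let $\Omega:=\{1,\ldots,q\}^{k-1}$ carry the uniform measure, and let $\alpha\in(0,1]$. Suppose that $s_j,\tau_j:\Omega\to[0,1]$, for $1\le j\le K$, satisfy:
\begin{enumerate}
\item[(a)] $s_j(\mathbf a)\le\tau_j(\mathbf a')$ if $\mathbf a$ and $\mathbf a'$ differ in exactly one coordinate;
\item[(b)] $s_j(\mathbf a)(1-\tau_l(\mathbf a))=0$ if $j<l$;
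\item[(c)] $\sum_{j\le J}\E s_j\ge\alpha J$ for each $J\le K$.
\end{enumerate}
Then $\sum_{j\le K}\E\tau_j\ge K\Psi_k(\alpha)-1$.
\end{lem}

\begin{proof}
Let $U_j$ be the union of the supports of $s_1,\ldots,s_j$, with $U_0=\emptyset$. By (b), $\tau_j=1$ on $U_{j-1}$. Raise each $\tau_j$ to $1$ on $U_j$. This increases $\sum_j\E\tau_j$ by at most $1$.

Call a pair $(s,\tau)$ of $[0,1]$-valued functions \emph{$U$-admissible} if it satisfies (a), $s=0$ outside $U$, and $\tau=1$ on $U$. Such pairs form a convex set. For such a pair, the set $S:=\{(y,\mathbf a)\in(0,1]\times\Omega: y\le s(\mathbf a)\}$ has $\Gamma(S)\subseteq\{y\le\tau(\mathbf a)\}$. Cutting $(0,1]$ at the finitely many values of $s$ and $\tau$, we get $\E\tau\ge\Psi_k(\E s)$ from Lemma \ref{lem:psi}.

Each $(s_j,\tau_j)$ is now $U_j$-admissible, so we are done if all $\E s_j\ge\alpha$. Otherwise let $l$ be minimal with $\E s_l<\alpha$. By (c), there is $j<l$ with $\E s_j>\alpha$. The pair $(s_j\wedge s_l,\tau_j\wedge\tau_l)$ is $U_j$-admissible and $(s_j\vee s_l,\tau_j\vee\tau_l)$ is $U_l$-admissible. Move $(s_j,\tau_j)$ toward the first pair and $(s_l,\tau_l)$ toward the second, by the same fraction of the two segments. This preserves $s_j+s_l$ and $\tau_j+\tau_l$. Stop when $\E s_j$ or $\E s_l$ first equals $\alpha$, which happens because $\E(s_j\wedge s_l)<\alpha$. Then (c) still holds, and fewer means differ from $\alpha$. After at most $K$ steps, all means are at least $\alpha$.
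\end{proof}

Let $u_W$ and $v_m$ be the uniform probability vectors on $\{0,\ldots,W-1\}$ and on $\{2^m,\ldots,2^{m+1}-1\}$. Write $\widehat g(\theta):=\sum_xg(x)e(x\theta)$, and recall that $|\widehat u_W(\theta)|\le1/(2W\|\theta\|)$.

\begin{defi}\label{def:layered}
A set $B$ is \emph{$k$-layered} if, for each $\varepsilon>0$, all large integers $n$, and each $i\in\{1,\ldots,k\}$, there are finitely supported $\mu,w:\N\to[0,\infty)$, each of total mass at most $3$, such that:
\begin{itemize}
\item $\mu$ is supported on $B$;
\item $w\ge\sum_m\pi(m)v_m$ for some probability vector $\pi$ on the integers $m$ with $n-n^{(i-1)/k}<m\le n$;
\item $|\widehat\mu(\theta)-\widehat w(\theta)|\le\varepsilon$ whenever $\|\theta\|\le2^{4n^{i/k}-n}$.
\end{itemize}
\end{defi}

Put $\langle g,g'\rangle_N:=\sum_{1\le x\le N}g(x)g'(x)$ and $\|g\|_N:=\sum_{1\le x\le N}|g(x)|$.

\begin{lem}\label{lem:fourier}
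In Definition \ref{def:layered}, let $n$ be large and $L:=\lceil2^{n-3n^{i/k}}\rceil$. Then, for all $N$ and all $X,Y\subseteq\N$ with $X+B\subseteq Y$,
$$
\sum_m\pi(m)\langle v_m*1_X,1-1_Y\rangle_N\le\varepsilon N+6\|1_X-u_L*1_X\|_N.
$$
\end{lem}

\begin{proof}
We may assume $X\subseteq[1,N]$. If $\|\theta\|>2^{4n^{i/k}-n}$, then $|\widehat u_L(\theta)|\le2^{-n^{i/k}}$. Hence $|\widehat w-\widehat\mu|\,|\widehat u_L|\le\varepsilon$ everywhere. Since $\mu*1_X$ is supported on $Y$, the left side is at most $\langle(w-\mu)*1_X,1-1_Y\rangle_N$. Now write $1_X=u_L*1_X+(1_X-u_L*1_X)$. Use Parseval's identity for the first term and the triangle inequality for the second.
\end{proof}

\begin{prop}\label{prop:layered}
If $B$ is $k$-layered, then $\phi_B\ge\Psi_k$.
\end{prop}

\begin{proof}
For $X\subseteq\N$ and $t\in[0,1]$, define
$$
\R_{W,t}X:=\{x: u_W*1_X(x)>t\}\subseteq\N.
$$
This operation is increasing in $X$, decreasing in $t$, and commutes with translations. In particular, it preserves the relation $X+B\subseteq Y$. If $t$ is uniform on $[0,1]$, then
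\begin{align}
\E\,1_{\R_{W,t}X}&=u_W*1_X,\label{eq:R1}\\
\E\,(\R_{W,t}X\setminus\R_{W,t}Y)(N)&\le(X\setminus Y)(N),\label{eq:R2}\\
\E\,\|1_{\R_{W,t}X}-u_L*1_{\R_{W,t}X}\|_N&\le LN/W.\label{eq:R3}
\end{align}
Indeed, \eqref{eq:R1} is immediate. For \eqref{eq:R2}, the probability that $x$ is counted on the left is at most $u_W*1_{X\setminus Y}(x)$. For \eqref{eq:R3}, the probability that exactly one of $x$ and $x-h$ lies in $\R_{W,t}X$ is at most $h/W$.

Fix $A$ with $\ld(A)\ge\alpha>0$. Let $N\to\infty$ along a sequence on which $(A+B)(N)/N\to\ld(A+B)$, and put $n:=\lfloor\log N\rfloor$ and $b:=n^{1/k}$.

\medskip
\textbf{Step 1: rearrangement.} Let $t_2,\ldots,t_k$ be independent and uniform on $[0,1]$. Starting from $X_k:=A$ and $Y_k:=A+B$, we define for $i=k,\ldots,2$
$$
X_{i-1}:=\R_{W_i,t_i}X_i,\qquad Y_{i-1}:=\R_{W_i,t_i}Y_i.
$$
Thus $X_i+B\subseteq Y_i$ for all $i$. The lengths $W_i=2^{m_i-1}$ will not depend on the thresholds, and will satisfy
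\begin{equation}\label{eq:W}
2^{n-2b^{i-1}-2}\le W_i\le2^{n-b}=o(N).
\end{equation}

Suppose that $X_i$ and $Y_i$ have been defined, where $1\le i\le k$. Apply Lemma \ref{lem:fourier} with index $i$ and with an integer $n'\le n$, $n'\sim n$, in place of $n$. If $i=k$, then $L=1$. If $i<k$, then $L\le 2^{n-2.5b^i}+1=o(W_{i+1})$, and \eqref{eq:R3} applies. In both cases the right side of the lemma has mean $\varepsilon N+o(N)$, with $\varepsilon$ arbitrary. Hence there is an integer $m\in(n'-(n')^{(i-1)/k},n']$ such that
\begin{equation}\label{eq:small}
\E\langle v_m*1_{X_i},1-1_{Y_i}\rangle_N=o(N).
\end{equation}
For $i\ge2$, take $n'=\lfloor n-b\rfloor$ and let $m_i$ be this $m$. Then \eqref{eq:W} holds, and the construction continues. Write $X(\mathbf t):=X_1$ and $Y(\mathbf t):=Y_1$, where $\mathbf t=(t_2,\ldots,t_k)$.

\medskip
\textbf{Step 2: changing one threshold.} Fix $i\ge2$, put $W:=W_i$, and let $t_i'$ be an independent copy of $t_i$. By \eqref{eq:R1}, the mean over $t_i,t_i'$ of
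$$
\bigl((\R_{W,t_i}X_i+3W)\setminus\R_{W,t_i'}Y_i\bigr)(N)
$$
is $W^{-2}$ times the number of triples $(x,a,z)$ with
$$
x\le N,\quad a\in X_i,\quad z\notin Y_i,\quad 0\le x-3W-a<W,\quad 0\le x-z<W.
$$
These conditions force $2W<z-a<4W$ and $z\le N$, and each pair $(a,z)$ occurs in at most $W$ triples. So this mean is at most $2\langle v_{m_i}*1_{X_i},1-1_{Y_i}\rangle_N$. Apply the remaining operations to both sets. By \eqref{eq:small} and \eqref{eq:R2},
\begin{equation}\label{eq:resample}
\E\bigl((X(\mathbf t)+3W_i)\setminus Y(\mathbf t')\bigr)(N)=o(N),
\end{equation}
where $\mathbf t'$ is $\mathbf t$ with $t_i$ replaced by $t_i'$.

Next use \eqref{eq:small} with $i=1$ and $n'=n-r$, for a fixed $r\ge0$. Here necessarily $m=n-r$. At most $2^{-r}N^2$ pairs in $[1,N]^2$ have $0<z-a<2^{n-r}$. Summing over boundedly many $r$, and then letting the bound grow, we obtain
\begin{equation}\label{eq:forward}
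\E\,|\{(a,z): a\in X(\mathbf t),\ z\notin Y(\mathbf t),\ a<z\le N\}|=o(N^2).
\end{equation}

\medskip
\textbf{Step 3: passing to the limit.} Fix integers $K\ge1$ and $q>k/\alpha$. Let $s_j(\mathbf t)$ and $\tau_j(\mathbf t)$ be the relative densities of $X(\mathbf t)$ and $Y(\mathbf t)$ in the interval $((j-1)N/K,jN/K]$. Since all $W_i=o(N)$, it follows from \eqref{eq:resample} and \eqref{eq:forward} that
\begin{equation}\label{eq:approx}
\E\bigl(s_j(\mathbf t)-\tau_j(\mathbf t')\bigr)_+=o(1),\qquad
\E\,s_j(\mathbf t)(1-\tau_l(\mathbf t))=o(1)\quad(j<l).
\end{equation}
Also, by \eqref{eq:R1},
$$
\sum_{j\le J}\E s_j\ge\alpha J-o(1),\qquad \frac1K\sum_{j\le K}\E\tau_j=\ld(A+B)+o(1).
$$

Divide $[0,1]^{k-1}$ into cubes of side $1/q$, indexed by $\Omega=\{1,\ldots,q\}^{k-1}$. Let $\bar s_j(\mathbf a)$ be the minimum of $s_j$ on the closed cube $\mathbf a$, and $\bar\tau_j(\mathbf a)$ the maximum of $\tau_j$ on it. The functions $s_j,\tau_j$ decrease in each variable, so these extrema occur at opposite corners. Telescoping in one variable at a time shows that the means change by at most $k/q$.

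Pass to a subsequence on which all the numbers $\bar s_j(\mathbf a)$, $\bar\tau_j(\mathbf a)$ converge. If $\mathbf a,\mathbf a'$ differ only in the coordinate corresponding to $t_i$, then $(\mathbf t,\mathbf t')$ falls in these two cubes with probability $q^{-k}$. Hence, by \eqref{eq:approx}, the limits satisfy (a) and (b) of Lemma \ref{lem:ordered}. They also satisfy (c) with $\alpha-k/q$. Therefore
$$
\ld(A+B)\ge\Psi_k(\alpha-k/q)-k/q-1/K.
$$
Let $q,K\to\infty$ and use Lemma \ref{lem:psi}.
\end{proof}

\begin{prop}\label{prop:random}
Let $\rho(m)$ be nonnegative integers with $\rho(m)/m^{1/k}\to\infty$. For each $m\ge1$, draw $\rho(m)$ integers uniformly from $[2^m,2^{m+1})$, all independently. Almost surely, the resulting set is $k$-layered, and remains so after deleting finitely many elements.
\end{prop}

\begin{proof}
Given $n$ and $i$, let $M$ be the number of draws with $n-n^{(i-1)/k}<m\le n$. Then $M/n^{i/k}\to\infty$. Let $\mu$ be the empirical distribution of these draws, and put $w:=\E\mu=M^{-1}\sum_m\rho(m)v_m$. By Hoeffding's inequality \cite{Hoeffding}, for each $\theta$,
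$$
P\bigl(|\widehat\mu(\theta)-\widehat w(\theta)|>\varepsilon/2\bigr)\le4\exp(-\varepsilon^2M/32).
$$
The derivative of $\widehat\mu-\widehat w$ is $O(2^n)$, so it is enough to test $O_\varepsilon(2^{4n^{i/k}})$ values of $\theta$. The failure probability is thus at most $\exp(-n^{1/k})$ for large $n$. The Borel--Cantelli lemma gives the first claim. The second follows because the support of $\mu$ tends to infinity with $n$.
\end{proof}

To finish, put $g(m):=\inf_{x\ge2^m}f(x)/(\log x)^{1+1/k}$ and $\rho(m):=\lfloor g(m)m^{1/k}\rfloor$. Since $g$ is nondecreasing and unbounded, Propositions \ref{prop:random} and \ref{prop:layered} give a set with $\phi_B\ge\Psi_k$ and $B(x)\le\sum_{m\le\log x}\rho(m)\le f(x)$. \qed

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:upper}

In this section and the next, $N=2^n$. A \emph{box} in a torus is a product of arcs, and $|V|$ denotes the Haar measure of a subset $V$ of a torus.

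\begin{lem}\label{lem:scales}
Suppose that $\liminf_x B(x)/(\log x)^{1+1/k}<C$. Then, for infinitely many $n$, with $\rho:=\lceil4Cn^{1/k}\rceil$,
$$
|B\cap(2^{-a}N,N]|\le\rho a\quad\text{for all integers }a\ge1.
$$
In particular, $B(N)=O(n^2)$ for these $n$.
\end{lem}

\begin{proof}
Take a large integer $u$ with $B(2^u)\le Cu^{1+1/k}$, and put $\rho_0:=2Cu^{1/k}$. Let $n\in\{0,\ldots,u\}$ minimize $B(2^n)-\rho_0n$. The minimum is at most $-\rho_0u/2$, so $n\ge u/2$ and $\rho_0\le\rho$. Comparing $n$ with $n-a$ proves the bound for $a\le n$. The case $a>n$ follows since $B(N)\le\rho n+1$.
\end{proof}

\begin{lem}\label{lem:frequencies}
Fix integers $\ell\ge1$ and $Q\ge2$. Let $n$ be large, and let $F_1,\ldots,F_\ell$ be sets of integers with $Q^{|F_j|}\le2^{n/2}$. There are $\theta_j\in(0,n^5Q^{|F_j|}/N)$ such that $\|h\theta_j\|\le1/Q$ for all $h\in F_j$ and, for each fixed box $V\subseteq\T^\ell$,
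$$
|\{x\in I:(x\theta_1,\ldots,x\theta_\ell)\in V\}|=(|V|+o(1))|I|+O(N/n^4)
$$
as $n\to\infty$, uniformly over intervals $I$ of integers.
\end{lem}

\begin{proof}
Among the integers $0\le y<n^5Q^{|F_j|}$, at least $n^5$ have their vectors $(hy/N)_{h\in F_j}$ in one cube of side $1/Q$ modulo $1$. Subtracting the least of them, we get $n^5-1$ candidates $\theta_j=y/N\in(0,1)$ with the required size and with $\|h\theta_j\|\le1/Q$ on $F_j$.

Put $M:=\lfloor\log n\rfloor$. Choose the $\theta_j$ successively so that
$$
\|c_1\theta_1+\cdots+c_j\theta_j\|\ge Mn^4/N
$$
for all integers $|c_1|,\ldots,|c_j|\le M$ with $c_j\ne0$. Each step excludes at most $(2M+1)^\ell M(2Mn^4+1)<n^5-1$ candidates, so this is possible. If $|I|\ge N/n^4$, the corresponding exponential sums over $I$ are at most $|I|/(2M)$. Weyl's criterion completes the proof.
\end{proof}

Take an optimal set and measure in the definition of $\Psi_{k+1}(\alpha)$, and represent each bit by a partition of $\T$ into two arcs. We obtain finite unions of boxes $S,T\subseteq\T^{k+1}$ with
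\begin{equation}\label{eq:ST}
|S|\ge\alpha,\qquad\Gamma(S)\subseteq T,\qquad|T|=\Psi_{k+1}(\alpha).
\end{equation}
Let $T_Q$ be the closed $1/Q$-neighborhood of $T$ in the maximum metric, so that $|T_Q|\to|T|$ as $Q\to\infty$. Let $U\subseteq\T^k$ be the projection of $S$ onto the last $k$ coordinates. Then $|U|\ge\alpha$ and $\T\times U\subseteq T$.

\begin{prop}\label{prop:finite}
For each $\eta\in(0,1)$ there are arbitrarily large $N$ and sets $E\subseteq\{1,\ldots,N\}$, containing all positive integers up to $\sqrt N$, such that
$$
|E\cap(y,z]|\ge\alpha(z-y)-\eta z\quad\text{for all integers }0\le y<z\le N,
$$
and $(E+B)(N)\le(\Psi_{k+1}(\alpha)+4\eta)N$.
\end{prop}

\begin{proof}
Fix an integer $K\ge8/\eta^2$ and a power of two $Q\ge1/\eta$ with $|T_Q|\le|T|+\eta$. Take a large $n$ from Lemma \ref{lem:scales}, and set
$$
a_1:=\lceil\log(KQ)\rceil,\qquad a_i:=2\rho a_{i-1}\log Q\quad(2\le i\le k+1).
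$$
By hypothesis, $C>0$ may be as small as we wish. We can therefore ensure that $a_{k+1}=a_1(2\rho\log Q)^k\le n$.

For $i\ge2$, the set $F_i:=B\cap(2^{-a_{i-1}}N,N]$ has $Q^{|F_i|}\le2^{a_i/2}$. Lemma \ref{lem:frequencies} gives frequencies $\theta_2,\ldots,\theta_{k+1}$ for these sets. Put also $\theta_1:=K/N$ and $\boldsymbol\theta:=(\theta_1,\ldots,\theta_{k+1})$. Since $a_i\gg n^{1/k}$ for $i\ge2$, we have
\begin{equation}\label{eq:thetasize}
0<\theta_i\le 2^{a_i}/(QN)\quad\text{for all }i.
\end{equation}
For $h\in B\cap[1,N]$, let $i(h)$ be the least $i\le k$ with $h>2^{-a_i}N$, or $k+1$ if there is none. Then
\begin{equation}\label{eq:onemove}
\|h\theta_j\|\le1/Q\quad\text{for all }j\ne i(h).
\end{equation}
For $j>i(h)$ this holds because $h\in F_j$, and for $j<i(h)$ it follows from \eqref{eq:thetasize}.

Let $E$ consist of the positive integers $x$ satisfying one of the conditions
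$$
x\le N/n^3;\qquad x\le\eta N\text{ and }(x\theta_2,\ldots,x\theta_{k+1})\in U;\qquad x\le N\text{ and }x\boldsymbol\theta\in S.
$$
By Lemma \ref{lem:frequencies}, $x\boldsymbol\theta$ is asymptotically equidistributed in $\T^{k+1}$ on each of the $K$ periods of $x\theta_1$ in $[1,N]$.

To estimate $|E\cap(y,z]|$, cut the interval at $N/n^3$ and $\eta N$. The first part lies in $E$. On the second, Lemma \ref{lem:frequencies} gives density at least $\alpha$, with an error $o(z)$ in the count. On the third we discard at most two incomplete periods, and the error is at most $2N/K+o(N)\le\eta z/2$. This proves the first claim.

Now consider sums $x+h\le N$ with $x\in E$ and $h\in B$. There are $O(N/n)$ of them with $x\le N/n^3$. If $x\le\eta N$ and $i(h)\ge2$, then $x+h\le2\eta N$. In all other cases, \eqref{eq:onemove} gives $(x+h)\boldsymbol\theta\in T_Q$. Hence $(E+B)(N)\le(|T_Q|+2\eta+o(1))N$.
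\end{proof}

Choose such $N_j$ and $E_j$ for $\eta=1/j$, $j\ge2$, with $N_1:=0$ and $N_j\ge N_{j-1}^2$. Put
$$
A':=\bigcup_jE_j\cap(N_{j-1},N_j].
$$
Since $A'\cap[1,N_j]\subseteq E_j$, we have $\ld(A'+B)\le\Psi_{k+1}(\alpha)$. Moreover, $|A'\cap(y,z]|\ge\alpha(z-y)-o(y)$ uniformly for $y<z\le2y$. So we can choose integers $y_l$ with $y_{l+1}-y_l\to\infty$, and with $y_{l+1}/y_l\to1$ slowly enough that $A'$ has relative density at least $\alpha-o(1)$ in $(y_l,y_{l+1}]$. Deleting the excess in each of these intervals leaves a set $A\subseteq A'$ with $\dd(A)=\alpha$. \qed

\section{Proof of Theorem \ref{thm:plunnecke}}

The implication (b)$\Rightarrow$(a) follows from Theorem \ref{thm:main}(i) and \eqref{eq:psi}. The converse follows from the first assertion, which we now prove. Since $C$ need not be small, the construction of Section \ref{sec:upper} no longer fits. We make room by splitting the largest elements of $B$ into many parts.

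Fix $C$ as in Lemma \ref{lem:scales}, and an integer $a$ that is large in terms of $C$ and $k$. Put $r:=a^3$ and let $Q\in[a^4,2a^4)$ be a power of two. For a large $n$ from that lemma, define
$$
a_1:=a,\qquad a_2:=\lceil4\rho(\log Q)/a\rceil,\qquad a_i:=2\rho a_{i-1}\log Q\quad(3\le i\le k+1).
$$
Then $a_{k+1}\sim(2/a)(8C\log Q)^kn$ as $n\to\infty$, so $a_1<\cdots<a_{k+1}\le n$.

Split $B\cap(2^{-a}N,N]$ into $a^2$ parts of size at most $2\rho/a$. Apply Lemma \ref{lem:frequencies} with $\ell=kr$, listing each part $a$ times and each of the sets $B\cap(2^{-a_{i-1}}N,N]$, $3\le i\le k+1$, exactly $r$ times. The parts give a group $\Theta_2$ of $r$ frequencies, and the other sets give groups $\Theta_3,\ldots,\Theta_{k+1}$. As in \eqref{eq:thetasize}, each $\theta\in\Theta_i$ is at most $2^{a_i}/(QN)$.

Let $E$ consist of the positive integers $x\le N/n^3$, together with those $x\le2^{-a}N$ for which $x\theta\in[0,\frac12]$ modulo $1$ for all $kr$ frequencies. With $\alpha:=2^{-a-kr}$, Lemma \ref{lem:frequencies} gives $E(z)\ge(\alpha-o(1))z$ uniformly for integers $1\le z\le N$.

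Define $i(h)$ as before, and consider sums $x+h\le N$ with $x\in E$, $x>N/n^3$, and $h\in B$. A frequency with $\|h\theta\|\le1/Q$ confines $(x+h)\theta$ to a fixed arc of length $\frac12+\frac2Q$. Note that $(1+4/Q)^{kr}\le2$.
\begin{itemize}
\item If $i(h)=1$, the part containing $h$ gives this restriction for $a$ frequencies of $\Theta_2$ and for all of $\Theta_3,\ldots,\Theta_{k+1}$. Each part thus contributes at most $(2+o(1))2^{-a-(k-1)r}N$ sums.
\item If $i(h)=i\ge2$, then $x+h\le2^{1-a}N$, and the restriction holds for all groups except $\Theta_i$. Each $i$ contributes at most $(4+o(1))2^{-a-(k-1)r}N$ sums.
\end{itemize}
The elements $x\le N/n^3$ contribute $O(N/n)$. Therefore
$$
(E+B)(N)\le3a^22^{-a-(k-1)r}N=3a^22^{-a/k}\alpha^{1-1/k}N.
$$

Take such $N_j=2^{n_j}$ and $E_j$, with $a$ fixed and $N_j/n_j^3\ge N_{j-1}^2$. Let $A:=\bigcup_jE_j\cap(N_{j-1},N_j]$. For $N_{j-1}^2\le z\le N_j$ we have $A(z)\ge E_j(z)-\sqrt z$, and $A$ contains every integer in $(N_{j-1},N_{j-1}^2]$. Hence $\ld(A)\ge\alpha$. Since $A\cap[1,N_j]\subseteq E_j$, we conclude that $\phi_B(\alpha)\le3a^22^{-a/k}\alpha^{1-1/k}$. Now let $a\to\infty$. \qed

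\section{Proof of Theorem \ref{thm:explicit}}

Let $p_1<p_2<\cdots$ be the primes. For $1\le i\le k$ and an integer $m\ge8$, set
$$
K:=\lceil\log m\rceil,\qquad D:=\lceil9m^{i/k}\rceil,\qquad r_0:=p_{K^2}.
$$
Choose independently and uniformly
$$
r\in\{p_1,\ldots,p_{K^2}\},\qquad p\in\{p_{K^2+1},\ldots,p_{K^2+DK}\},\qquad s\in\{1,\ldots,Kr_0\}.
$$
Let $\nu$ be the law of $s\bar r/p\in\T$, where $\bar r$ is the inverse of $r$ modulo $p$. The following estimate adapts \cite{AIKPS}.

\begin{lem}\label{lem:aikps}
If $j$ is an integer with $0<|j|\le2^D$, then $\widehat\nu(j):=\int e(jy)\,d\nu(y)=O(1/K)$.
\end{lem}

\begin{proof}
At most $D$ primes divide $j$, so $p\mid j$ with probability at most $1/K$. Fix $p\nmid j$, and let $j_0\ne0$ and $y$ be the absolutely least residues of $j$ and $j\bar r$ modulo $p$. If $|y|<p/(2r_0)$, then $ry=j_0$, so $r\mid j_0$. This holds for at most $\log p=O(K)$ of the $K^2$ choices of $r$. For the other choices, $\|j\bar r/p\|\ge1/(2r_0)$, and the average over $s$ has modulus at most $1/K$.
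\end{proof}

Define
$$
C_{i,m}:=\{\lfloor2^my\rfloor+l:\ \tfrac12<y<\tfrac52,\ y\bmod1\in\operatorname{supp}\nu,\ 0\le l<K\}.
$$
This set lies in $[2^{m-1},2^{m+2}]$ and has $O(m^{i/k}(\log m)^8)$ elements. Let $d_i(m)$ be the largest power of two not exceeding $m^{(i-1)/k}$, and put
$$
B:=\bigcup_{i=1}^k\ \bigcup_{m\ge8,\ d_i(m)\mid m}C_{i,m}.
$$
For each $i$, there are $O(M^{1-(i-1)/k})$ indices $m\in[M,2M)$ in this union. The bound on $B(x)$ follows, and so does the claim about running time. By Proposition \ref{prop:layered}, it remains to show that $B$ is $k$-layered.

Given a large $n$ and an index $i$, let $m$ be the largest multiple of $d_i(n)$ not exceeding $n$. Then $n-n^{(i-1)/k}<m\le n\le2m$ and $d_i(m)\mid m$, so $C_{i,m}\subseteq B$.

Let $\chi(y):=3\max\{0,1-|y-\frac32|\}$. Consider two measures on $\mathbb R$: the measure $\chi(y)\,dy$, and $\chi$ times the periodic extension of $\nu$. Both have mass $3$, since $\sum_{l\in\mathbb Z}\chi(y+l)=3$. Take their images under $y\mapsto\lfloor2^my\rfloor$ and convolve with $u_K$, obtaining $w$ and $\mu$, respectively. Then $\mu$ is supported on $C_{i,m}$. Also $w\ge v_m$, because $\chi\ge1$ on $[\frac56,\frac{13}6]$.

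For $|\theta|\le\frac12$, ignoring the rounding changes each transform by $O(|\theta\,\widehat u_K(\theta)|)=O(1/K)$. With $\xi:=2^m\theta$ and $\widehat\chi(\xi):=\int\chi(y)e(\xi y)\,dy$, Poisson summation therefore gives
$$
|\widehat\mu(\theta)-\widehat w(\theta)|\le\sum_{j\ne0}|\widehat\nu(j)|\,|\widehat\chi(\xi-j)|+O(1/K).
$$
If $|\theta|\le2^{4n^{i/k}-n}$, then $|\xi|\le2^{D-1}$. Since $\widehat\chi(t)=O(1/(1+t^2))$, Lemma \ref{lem:aikps} bounds the right side by $O(1/K)$, which tends to $0$. \qed

\section{Proof of Theorem \ref{thm:natural}}

We use frequencies that change slowly with the scale. Call a sum $x'=x+h$, with $h\in B$, \emph{regular} if $x\ge x'/(\log x')^3$. Under either hypothesis of the theorem, $B(y)=O((\log y)^2)$. So the integers having an irregular representation form a set of density zero.

\begin{lem}\label{lem:coordinates}
Suppose that $B(2x)-B(x)\le(\log x)^c$ for large $x$. Let $0<\gamma_1<\cdots<\gamma_\kappa<1$ satisfy $\gamma_i-\gamma_{i-1}>c$ for $i\ge2$. There are functions $\xi_i:\N\to\T$, with $\xi_i$ depending only on $B$ and $\gamma_1,\ldots,\gamma_i$, such that $\xi=(\xi_1,\ldots,\xi_\kappa)$ has the following properties.
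\begin{enumerate}
\item[(a)] For every continuous $g$ on $\T^\kappa$, uniformly for $y<z\le2y$,
$$
\sum_{y<x\le z}g(\xi(x))=(z-y)\int g+o(y).
$$
\item[(b)] Uniformly over regular sums $x'=x+h$, as $x'\to\infty$, we have $\|\xi_i(x')-\xi_i(x)\|=o(1)$ for all but at most one $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\sigma(x):=(\log x)^{1-\gamma_1/2}$ and define real numbers $n_j$, $j\ge1$, by $\sigma(2^{n_j})=j$. Let $e_j$ be $1$ for even $j$ and $2$ for odd $j$. Set $F_{1,j}:=\emptyset$ and
$$
F_{i,j}:=\{h\in B:|\log h-n_j|\le4n_j^{\gamma_{i-1}}\}\quad(i\ge2).
$$
Then $|F_{i,j}|\log j=o(n_j^{\gamma_i})$. By Dirichlet's theorem, there is a positive integer $y_{i,j}\le j^{|F_{i,j}|}$ such that
$$
\theta_{i,j}:=y_{i,j}2^{e_jn_j^{\gamma_i}-n_j}
$$
satisfies $\|h\theta_{i,j}\|\le1/j$ for all $h\in F_{i,j}$. If $|\sigma(x)-j|\le1$ and $n=\log x$, then
\begin{equation}\label{eq:depth}
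n_j=n+O(n^{\gamma_1/2}),\qquad\log(x\theta_{i,j})=(e_j+o(1))n^{\gamma_i}.
\end{equation}
Let $\lambda$ be the trapezoidal function which equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Define
$$
\xi_i(x):=\sum_{j\ge1}\lambda(\sigma(x)-j)\cdot2\|x\theta_{i,j}\|\pmod1.
$$
For large $x$, at most two consecutive weights are nonzero, and one of them equals $1$.

(a) On $(y,2y]$, replacing the weights by their values at $y$ changes $\xi$ by $o(1)$. At most $2\kappa$ frequencies remain. By \eqref{eq:depth}, each of them is $o(1)$ and has $y\theta_{i,j}\to\infty$, and the ratio of any two tends to $0$ or $\infty$. Hence every fixed nontrivial exponential sum in these frequencies over $(y,z]$ is $o(y)$. The map from the phases $x\theta_{i,j}$ to $\xi(x)$ is uniformly Lipschitz. It sends Haar measure to Haar measure, because in each coordinate the term of weight $1$ is uniformly distributed. This proves (a).

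(b) Put $n:=\log x'$ and $\Delta:=\log(x'/h)\ge0$. Regularity gives $\sigma(x')-\sigma(x)=o(1)$. So it suffices to bound $\|h\theta_{i,j}\|$ when $|\sigma(x')-j|\le1$. If $\Delta\ge3n^{\gamma_i}$, then $h\theta_{i,j}=o(1)$ by \eqref{eq:depth}. If $i\ge2$ and $\Delta<3n^{\gamma_{i-1}}$, then $h\in F_{i,j}$, so $\|h\theta_{i,j}\|\le1/j$. At most one index $i$ escapes both cases.
\end{proof}

\textbf{Part (i).} Since $kc<1$, Lemma \ref{lem:coordinates} applies with $\kappa=k+1$. Take $S,T$ as in \eqref{eq:ST}, and shrink $S$ to a finite union of boxes of measure exactly $\alpha$. By (a), the set $A:=\{x:\xi(x)\in S\}$ has density $\alpha$. By (b), for each $Q$, every large regular sum $x'=x+h$ with $x\in A$ has $\xi(x')\in T_Q$. Hence $\ud(A+B)\le|T_Q|$ for all $Q$, as required.

\medskip
\textbf{Part (ii).} We may assume $\alpha<1$. With $\gamma_i:=1-2^{-i}$, Lemma \ref{lem:coordinates} gives one sequence $\xi_1,\xi_2,\ldots$ which satisfies (a) and (b) for every $\kappa$. Put $\Phi_\kappa(x):=\sum_{i\le\kappa}2\|\xi_i(x)\|$.

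Let $Z_\kappa$ be a sum of $\kappa$ independent uniform variables on $[0,1]$, and define $q_\kappa$ by $P(Z_\kappa\le q_\kappa)=\alpha$. The numbers $q_\kappa$ increase, and $P(Z_\kappa\le q_\kappa+3)\to\alpha$ by the central limit theorem. Choose powers of two $y_1<y_2<\cdots$, and let $\kappa(x):=\kappa$ for $y_\kappa<x\le y_{\kappa+1}$. Define
$$
A:=\{x>y_1:\Phi_{\kappa(x)}(x)\le q_{\kappa(x)}\},\qquad
A^*:=\{x>y_1:\Phi_{\kappa(x)}(x)\le q_{\kappa(x)}+3\}.
$$
If the $y_\kappa$ grow fast enough, then (a) gives $\dd(A)=\dd(A^*)=\alpha$. By (b), we can also ensure that every large regular sum $x'=x+h$ satisfies $\kappa(x')\le\kappa(x)+1$ and $\Phi_{\kappa(x')}(x')\le\Phi_{\kappa(x')}(x)+2$. For $x\in A$, it follows that
$$
\Phi_{\kappa(x')}(x')\le\Phi_{\kappa(x)}(x)+3\le q_{\kappa(x')}+3,
$$
so $x'\in A^*$. Thus $\ud(A+B)\le\alpha$. Since $A+B$ contains a translate of $A$, we get $\dd(A+B)=\alpha$. \qed

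\section{Proof of Corollary \ref{cor:random}}

Necessity follows from Propositions \ref{prop:random} and \ref{prop:layered}.

For each $J\ge1$, divide the draws in each dyadic interval into $J$ nearly equal groups. Almost surely only finitely many integers are drawn twice, since $\sum_m m^{2c}2^{-m}<\infty$. By Proposition \ref{prop:random}, almost surely $B$ contains, for every $J$, pairwise disjoint $k$-layered sets $B_1,\ldots,B_J$. Fix such a $B$.

Suppose that $\beta\ge\Psi_k(\alpha)$. By Lemma \ref{lem:psi}, there is $\alpha'\in[\alpha,1]$ with $\Psi_k(\alpha')=\beta$. Theorem \ref{thm:natural}(i), with $k-1$ in place of $k$ and a slightly larger $c$, gives a set $A'$ with $\dd(A')=\alpha'$ and $\ud(A'+B)\le\beta$. On the other hand, $\ld(A'+B_l)\ge\beta$ for each $l$ by Proposition \ref{prop:layered}. Therefore $\dd(A'+B)=\beta$ and, for every $J$, all elements of $A'+B$ outside a set of density zero have at least $J$ representations.

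Form $A$ by keeping each element of $A'$ independently with probability $\alpha/\alpha'$. Almost surely $\dd(A)=\alpha$. An integer with $J$ representations in $A'+B$ is missing from $A+B$ with probability at most $(1-\alpha/\alpha')^J$. Hence $\E(A+B)(N)=\beta N+o(N)$.

We conclude as in \cite[Section 2]{Leonetti}. One element of $A'$ affects $(A+B)(N)$ by at most $B(N)=O((\log N)^2)$. By the bounded differences inequality \cite[Lemma 1.2]{McDiarmid}, a deviation of $\varepsilon N$ from the mean has probability at most $2\exp(-2\varepsilon^2N/B(N)^2)$. This is summable in $N$, so $\dd(A+B)=\beta$ almost surely. \qed

\begin{thebibliography}{99}

\bibitem{AIKPS} M. Ajtai, H. Iwaniec, J. Koml\'os, J. Pintz, and E. Szemer\'edi, \emph{Construction of a thin set with small Fourier coefficients}, Bull. London Math. Soc. \textbf{22} (1990), 583--590.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On the arithmetical density of the sum of two sequences one of which forms a basis for the integers}, Acta Arith. \textbf{1} (1936), 197--200.

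\bibitem{FGPS} A. Faisant, G. Grekos, R. K. Pandey, and S. T. Somu, \emph{Additive complements for a given asymptotic density}, Mediterr. J. Math. \textbf{18} (2021); arXiv:1809.07584.

\bibitem{Harper} L. H. Harper, \emph{On an isoperimetric problem for Hamming graphs}, Discrete Appl. Math. \textbf{95} (1999), 285--309.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Jin} R. Jin, \emph{Pl\"unnecke's theorem for asymptotic densities}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5059--5070.

\bibitem{Leonetti} P. Leonetti, \emph{On the density of $A+B$ when $B$ has few elements}, arXiv:2609.29660 (2026).

\bibitem{Linnik} Yu. V. Linnik, \emph{On Erd\"os's theorem on the addition of numerical sequences}, Mat. Sbornik \textbf{10} (1942), 67--78.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. \textbf{55} (1949), 961--962.

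\bibitem{McDiarmid} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, 148--188.

\bibitem{Plunnecke} H. Pl\"unnecke, \emph{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. \textbf{243} (1970), 171--183.

\bibitem{Ruzsa} I. Z. Ruzsa, \emph{Essential components}, Proc. London Math. Soc. (3) \textbf{54} (1987), 38--56.

\bibitem{Wirsing} E. Wirsing, \emph{Thin essential components}, Topics in Number Theory (Debrecen, 1974), Colloq. Math. Soc. J\'anos Bolyai \textbf{13} (1976), 429--442.

\end{thebibliography}

\end{document}
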